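\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scalar}[2]{\langle #1,#2\rangle}
\newcommand{\ketbra}[2]{|#1\rangle\langle #2|}
\newcommand{\step}[1]{\par\vspace{1ex}\noindent{\itshape #1}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Mean-Field Dynamics: Sharp Rates of Convergence\\ for Singular Potentials}
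\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how fast the reduced density matrices of $N$ bosons with pair interaction $N^{-1}w$ approach their Hartree approximation when $w$ is not locally square integrable. We prove the trace norm rate $1/N$ for every stable interaction that is form-bounded by the one-particle Hamiltonian. This includes the inverse-square potential, for which Knowles and Pickl bounded the depletion of the condensate by $N^{-\eta}$ with $\eta<1/3$. For stronger singularities we bound the error by an explicit two-body quantity $\eps_N(w)$. In three dimensions this covers every stable $w\in L^1+L^\infty$, and we prove a matching lower bound for potentials that are singular only at the origin. For $w(x)=\abs{x}^{-\zeta}$ the exact order of the error is $N^{-1}$ if $\zeta<5/2$, $N^{-1}\log N$ if $\zeta=5/2$, and $N^{-(3-\zeta)/(\zeta-2)}$ if $5/2<\zeta<3$.
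\end{abstract}

\section{Introduction}

The state of $N$ bosons in $\R^d$ is a unit vector $\Psi_N$ in the space $\mathcal H^{(N)}$ of permutation-symmetric functions in $L^2(\R^{Nd})$. In the mean-field regime it evolves according to
\begin{equation}\label{schr}
\ii\partial_t\Psi_N=H_N\Psi_N,\qquad H_N=\sum_{i=1}^Nh_i+\frac1N\sum_{i<j}W_{ij},\qquad W_{ij}:=w(x_i-x_j),
\end{equation}
with a one-particle Hamiltonian $h$ and a real, even potential $w$. If $\Psi_N(0)$ is close to $\ph_0^{\otimes N}$, one compares $\Psi_N(t)$ with the solution of the Hartree equation
\begin{equation}\label{hartree}
\ii\partial_t\ph=h\ph+W^\ph\ph,\qquad W^\ph:=w*\abs\ph^2,\qquad\ph(0)=\ph_0 .
\end{equation}
The comparison is made through the reduced density matrices $\gamma^{(k)}_N:=\tr_{k+1,\dots,N}\ketbra{\Psi_N}{\Psi_N}$ and the indicators
\[
E_N^{(k)}:=1-\scalar{\ph^{\otimes k}}{\gamma_N^{(k)}\ph^{\otimes k}},\qquad
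R_N^{(k)}:=\tr\bigl|\gamma_N^{(k)}-(\ketbra\ph\ph)^{\otimes k}\bigr| .
\]
They satisfy $E_N^{(k)}\le R_N^{(k)}\le(8E_N^{(k)})^{1/2}$ \cite[Lemma 2.3]{KP}, so a rate for the trace distance $R_N^{(k)}$ is the stronger statement.

The derivation of \eqref{hartree} goes back to Hepp \cite{Hepp} and Spohn \cite{Spohn}, and for the Coulomb potential to Erd\H os and Yau \cite{EY}. Rodnianski and Schlein \cite{RS} proved $R_N^{(1)}\lesssim N^{-1/2}$ when $w^2\lesssim1-\Delta$. The rate $1/N$ was obtained by Erd\H os and Schlein \cite{ES} for a class of bounded potentials. In three dimensions it was extended by Chen and Lee \cite{CL} to $w\in L^3+L^\infty$, by Chen, Lee and Schlein \cite{CLS} to $w^2\lesssim1-\Delta$, and by Chen, Lee and Lee \cite{CLL} to $w\in L^2+L^\infty$. Mitrouskas, Petrat and Pickl \cite{MPP} proved it for $w^2\lesssim1-\Delta$ and a class of correlated initial data. In all these results on rates, $w^2$ is locally integrable. For $w(x)=\abs x^{-\zeta}$ on $\R^3$ this means $\zeta<3/2$.

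Much less is known for stronger singularities. Convergence without a rate holds for large classes of form-bounded interactions \cite{Liard,Rouffort}. To our knowledge the best quantitative result is still that of Knowles and Pickl \cite[Theorem 4.1]{KP}, which builds on the counting method of \cite{Pickl}. They consider $w\in L^p+L^\infty$ with $p_0<p\le2$, where $p_0:=2d/(d+2)$, and for factorized initial data they obtain
\begin{equation}\label{KPrate}
E_N^{(1)}\le\beta_N\lesssim N^{-\eta},\qquad\eta=\frac{p/p_0-1}{2p/p_0-p/2-1}\le\frac12 .
\end{equation}
Here $\beta_N$ is the expected square root of the fraction of particles outside the condensate. The exponent $\eta$ tends to zero as $p\downarrow p_0$. For $\abs x^{-\zeta}$ on $\R^3$ one needs $\zeta<5/2$, and for $\zeta=2$ one gets any $\eta<1/3$.

In this article we determine the true rate. For example, let $d=3$, $h=-\Delta$ and $w(x)=\lambda\abs x^{-\zeta}$ with $\lambda>0$, and let $\Psi_N(0)=\ph_0^{\otimes N}$ with any normalized $\ph_0\in H^2$. We show that, for every $T>0$ and large $N$,
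\begin{equation}\label{headline}
\sup_{0\le t\le T}R_N^{(1)}(t)\;\asymp\;
\begin{cases}
N^{-1}&\text{if }0<\zeta<5/2,\\
N^{-1}\log N&\text{if }\zeta=5/2,\\
N^{-(3-\zeta)/(\zeta-2)}&\text{if }5/2<\zeta<3 .
\end{cases}
\end{equation}
Thus the rate does not deteriorate at all in the range covered by \eqref{KPrate}, and convergence persists up to the limit of local integrability. For a general potential, the right-hand side of \eqref{headline} is replaced by a number $\eps_N(w)$, which measures the error of the first Born approximation for two particles interacting through $w/N$. For $k$ particles we obtain $R_N^{(k)}\lesssim k\,\eps_N$, uniformly in $k\le N$. As in \cite[Section 4]{KP}, the Hartree solution is assumed to lie in the operator domain of $h$; the results for square integrable singularities in \cite{CLL} and \cite[Section 3]{KP} need less regularity.

The main new idea is to close a Gr\"onwall inequality for the trace distance itself. We combine it with several known tools. The splitting by condensate projectors, the use of energy conservation to control excited particles, and the symmetrization of the pair creation term come from \cite{KP,Pickl}. It was observed in \cite{MPP} that the loss in the energy estimate of \cite{KP} is caused by the off-diagonal part of $\gamma_N^{(1)}$; there that part is treated by a norm approximation and a parity argument, neither of which we need. Bounding pair creation by the kinetic energy, at the price of an $H^{-1}$ norm, is familiar from Bogoliubov theory \cite{NN}. The use of a two-body scattering solution is standard in Gross--Pitaevskii theory \cite{ESY}. Strichartz estimates were applied to the Hartree solution in \cite{CL,CLL}; we apply them to a test function.

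Section \ref{sec:ind} contains two inequalities for the indicators of convergence. Section \ref{sec:form} proves the rate $1/N$ for form-bounded potentials, with arbitrary $h$ and $d$ (Theorem \ref{thm:form}). Section \ref{sec:int} proves the rate $\eps_N$ for integrable potentials, under a dispersive assumption on $h$ (Theorem \ref{thm:int}). Section \ref{sec:low} proves the matching lower bound (Theorem \ref{thm:low}).

\subsubsection*{Notations}
We assume $N\ge4$ and usually omit the arguments $N$ and $t$. We write $a\lesssim b$ or $a=O(b)$ for bounds with a constant independent of $N$ and $\Psi_N(0)$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Scalar products are antilinear in the first argument. The symbol $\norm\cdot$ denotes an $L^2$ norm or an operator norm, and $\norm\cdot_p$ an $L^p$ norm. For a function $M$ of two variables, $\norm M_{\rm op}$ is the norm of the integral operator with kernel $M$. Indices on an operator indicate the particles on which it acts, and $g_{12}$ is multiplication by $g(x_1-x_2)$. Matrix elements of unbounded operators are understood as quadratic forms. We set $w_-:=\max(-w,0)$ and
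\[
p:=\ketbra\ph\ph,\qquad q:=1-p,\qquad\gamma:=\gamma^{(1)},\qquad\alpha:=E^{(1)}=\norm{q_1\Psi}^2,\qquad R:=R^{(1)} .
\]

\section{Indicators of convergence}\label{sec:ind}

In this section $\Psi\in\mathcal H^{(N)}$ and $\ph\in L^2$ are arbitrary unit vectors. We first show that $R$ is comparable to the norm of a single one-particle vector. Define
\[
u:=(\gamma-p)\ph,\qquad\rho_k:=(1-p^{\otimes k})\gamma^{(k)}\ph^{\otimes k}.
\]

\begin{lemma}\label{lem:u}
We have $E^{(k)}\le k\alpha$ and
\[
\norm{\rho_k}\le R^{(k)}\le2E^{(k)}+2\norm{\rho_k},\qquad\alpha\le\norm u\le R\le3\norm u .
\]
\end{lemma}

\begin{proof}
The first claim follows from $1-p_1\cdots p_k\le q_1+\dots+q_k$. Next, write $\gamma^{(k)}-p^{\otimes k}$ as a block matrix with respect to $p^{\otimes k}$ and $1-p^{\otimes k}$. Both diagonal blocks have trace norm $E^{(k)}$. Both off-diagonal blocks have rank at most one and norm $\norm{\rho_k}$. This gives the bounds on $R^{(k)}$. Finally, $\norm u\le R$ by definition, and $u=\rho_1-\alpha\ph$ gives $\norm u^2=\norm{\rho_1}^2+\alpha^2$.
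\end{proof}

The next lemma passes from one to $k$ particles without losing a square root in the rate. It will allow us to close the equation for $u$.

\begin{lemma}\label{lem:k}
For $1\le k\le N$,
\begin{equation}\label{Rk}
R^{(k)}\le12kR+4k\sqrt{R/N}\le14k\,(R+1/N).
\end{equation}
\end{lemma}

\begin{proof}
Let $P_n$ be the spectral projector of $q_1+\dots+q_N$ for the eigenvalue $n$, and let $\pi_j$ be that of $q_1+\dots+q_k$ for the eigenvalue $j$. Put $c_n:=\norm{P_n\Psi}$, so that $\sum c_n^2=1$ and $\sum nc_n^2=N\alpha$. We estimate the orthogonal components $\pi_j\rho_k$, $j\ge1$.

The vector $\pi_1\rho_k$ is an orthogonal sum of $k$ permuted copies of $\rho'\otimes\ph^{\otimes(k-1)}$, where
\[
\scalar f{\rho'}=\scalar{p_2\cdots p_k\Psi}{(\ketbra\ph f)_1q_1\Psi}.
\]
Omitting $p_2\cdots p_k$ on the right gives $\scalar f{\rho_1}$. Hence $\norm{\rho'-\rho_1}\le\sqrt{k\alpha}\sqrt\alpha$, and $\norm{\pi_1\rho_k}\le\sqrt k\,R+k\alpha$.

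Now let $j\ge2$. We have $j(j-1)\pi_j\le\sum_{a\ne b\le k}q_aq_b$ and, by symmetry, $\norm{q_1q_2P_n\Psi}^2=\frac{n(n-1)}{N(N-1)}c_n^2\le\frac{n^2}{N^2}c_n^2$. For a unit vector $F=\pi_jF$, the operator $\ketbra{\ph^{\otimes k}}F$ maps the range of $P_{n+j}$ into that of $P_n$, and its expectation in $\Psi$ is $\scalar F{\rho_k}$. Therefore
\begin{align*}
\norm{\pi_j\rho_k}\le\sum_{n\ge0}c_n\norm{\pi_jP_{n+j}\Psi}
&\le\frac{k}{N\sqrt{j(j-1)}}\sum_{n\ge0}(n+j)c_nc_{n+j}\\
&\le\frac{k\alpha}{\sqrt{j(j-1)}}+\frac{\sqrt2\,k}N\sum_{n\ge0}c_nc_{n+j}.
\end{align*}
By the inequalities of Young and H\"older, the $\ell^2$ norm in $j\ge2$ of the last sum is at most
\[
\norm{(c_n)_{n\ge0}}_{\ell^{4/3}}\norm{(c_n)_{n\ge1}}_{\ell^{4/3}}\le\Bigl(\sum_{n\ge1}n^{-2}\Bigr)^{1/2}\sqrt{(1+N\alpha)N\alpha}.
\]
Since $\sum_{j\ge2}\frac1{j(j-1)}=1$, we obtain $\norm{\rho_k}\le\sqrt k\,R+4k\alpha+2k\sqrt{\alpha/N}$. Lemma \ref{lem:u} now gives \eqref{Rk}.
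\end{proof}

\section{Convergence for form-bounded singularities}\label{sec:form}

\subsection{Outline and main result}

We control $R$ together with the energy $D$ carried by the particles outside the condensate. Energy conservation bounds $D$ by $R$. Duhamel's formula for the vector $u$ bounds $R$ by a time integral of $R+D$. Both estimates are linear, and they close up to an error of order $1/N$. The only delicate term, which appears in both, is the amplitude for creating a pair of excitations.

Fix $T>0$. Our assumptions are as follows.
\begin{itemize}
\item[(A1)] The operator $h\ge0$ is self-adjoint on $L^2(\R^d)$, and $w$ is real, even and measurable. We write $\mathcal D(h)$ for the domain of $h$ with the graph norm, and $X$ for its form domain with the norm $\norm\psi_X:=\norm{(1+h)^{1/2}\psi}$.
\item[(A2)] (Stability.) There is $\kappa\in(0,1)$ such that, as forms on $\mathcal H^{(2)}$,
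\[
\kappa\,(h_1+h_2+\abs{W_{12}})\le h_1+h_2+W_{12}+\kappa^{-1}.
\]
\item[(A3)] The function $\ph\in C([0,T];\mathcal D(h))\cap C^1([0,T];L^2)$ solves \eqref{hartree}, and $\norm{\ph_0}=1$.
\item[(A4)] There is $K$ such that $\norm{\,\abs w*\abs\psi^2}_\infty\le K\norm\psi_X^2$ for all $\psi\in X$.
\end{itemize}

Let $\mathcal Q_N\subset L^2(\R^{Nd})$ be the form domain of $\sum_ih_i+\sum_{i<j}\abs{W_{ij}}$. It contains all products of functions in $X$. For symmetric $\Psi\in\mathcal Q_N$ we have $\scalar\Psi{H_N\Psi}=\frac N2\scalar\Psi{\mathfrak h\Psi}$, where by (A2)
\begin{equation}\label{coercive}
\mathfrak h:=h_1+h_2+\tfrac{N-1}NW_{12}\ge\tfrac\kappa2(h_1+h_2+\abs{W_{12}})-\kappa^{-1}\qquad\text{on }\mathcal H^{(2)}.
\end{equation}
So the form of $H_N$ is closed and semibounded on $\mathcal Q_N\cap\mathcal H^{(N)}$, and this defines $H_N$. The energies
\[
E^\Psi:=\tfrac1N\scalar\Psi{H_N\Psi},\qquad E^\ph:=\scalar\ph{h\ph}+\tfrac12\scalar\ph{W^\ph\ph}
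\]
are conserved; for $E^\ph$ this follows by differentiation, using (A3) and $W^\ph\in C([0,T];L^\infty)$. We set $\mathcal E_N:=\max(E^\Psi-E^\ph,0)$.

\begin{theorem}\label{thm:form}
Assume {\rm(A1)--(A4)}, and let $\Psi_N(0)\in\mathcal Q_N\cap\mathcal H^{(N)}$ be a unit vector. Then
\[
R_N^{(1)}(t)\le C\ee^{Ct}\Bigl(R_N^{(1)}(0)+\mathcal E_N+\frac1N\Bigr),\qquad0\le t\le T,
\]
where $C$ depends only on $\kappa$, $K$ and $\sup_{t\le T}\norm{h\ph(t)}$.
\end{theorem}

For $\Psi_N(0)=\ph_0^{\otimes N}$ we have $E^\Psi-E^\ph=-\frac1{2N}\scalar{\ph_0}{W^{\ph_0}\ph_0}$. Hence Lemma \ref{lem:k} and the Cauchy--Schwarz bound $\beta_N\le\sqrt\alpha$ give the following.

\begin{corollary}\label{cor:form}
Suppose in addition that $R_N^{(1)}(0)+\mathcal E_N\lesssim1/N$, as is the case for $\Psi_N(0)=\ph_0^{\otimes N}$. Then, uniformly in $1\le k\le N$ and $0\le t\le T$,
\[
E_N^{(k)}(t)\le R_N^{(k)}(t)\lesssim\frac kN,\qquad\beta_N(t)\lesssim N^{-1/2}.
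\]
\end{corollary}

\begin{remark}
Assumption (A4) is Assumption (A3$'$) of \cite{KP} with $w^2$ replaced by $\abs w$. If $X\subset H^1$, it holds for $w\in L^{d/2,\infty}+L^\infty$ when $d\ge3$, and for $w\in L^p+L^\infty$ with $p>1$ when $d\le2$. Given (A4), Assumptions (A1)--(A3) follow from the hypotheses of \cite[Theorem 4.1]{KP}. Since $h$ is otherwise arbitrary, rough or strongly confining external fields are allowed.
\end{remark}

\subsection{Example: nonrelativistic particles in three dimensions}\label{sec:ex}

Let $d=3$ and $h=-\Delta$. Let $w=v+w^\infty\in L^1+L^\infty$ be real and even, and suppose that
\begin{equation}\label{neg}
w_-\le a(-\Delta)+b\qquad\text{for some }0\le a<2,\ b\ge0 .
\end{equation}
In relative coordinates this gives $(w_-)_{12}\le\frac a2(h_1+h_2)+b$, so (A2) holds for small $\kappa$.

Assumption (A3) holds for every normalized $\ph_0\in H^2$ and every $T$. We recall the standard argument. The nonlinearity is locally Lipschitz on $H^2$, which gives a local solution, and
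\begin{equation}\label{tame}
\norm{W^\ph\ph}_{H^2}\lesssim(\norm\ph_\infty^2+\norm\ph_{H^1}^2)\norm\ph_{H^2}.
\end{equation}
Energy conservation and (A2), applied to $\ph\otimes\ph$, bound $\norm\ph_{H^1}$. Hence $(v*\abs\ph^2)\ph$ is bounded in $W^{1,6/5}$ and $(w^\infty*\abs\ph^2)\ph$ is bounded in $H^1$. The endpoint Strichartz estimate \cite{KT},
\[
\norm\psi_{L^2_tL^6_x}\lesssim\norm{\psi(0)}+\norm{(\ii\partial_t+\Delta)\psi}_{L^2_tL^{6/5}_x+L^1_tL^2_x},
\]
then bounds $\ph$ in $L^2_tW^{1,6}_x\subset L^2_tL^\infty_x$ on bounded time intervals. By \eqref{tame} and Gr\"onwall's lemma, the $H^2$ norm cannot blow up.

For $w(x)=\lambda\abs x^{-2}$ with $\lambda>-1/2$, Hardy's inequality gives both \eqref{neg} and (A4). This is the example of \cite[Section 4.2]{KP}. Under the same hypotheses, the bound $E_N^{(1)}\lesssim N^{-\eta}$, $\eta<1/3$, for factorized data improves to $R_N^{(1)}\lesssim N^{-1}$.

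\subsection{Proof of Theorem \ref{thm:form}}\label{sec:proof}

We shall reuse the argument in Section \ref{sec:int}. We therefore write it in terms of a number $\eps\ge1/N$ and a norm $\norm\cdot_Y$ with $\norm f\le\norm f_Y\lesssim\norm f_X$. In the present section $\eps=1/N$ and $Y=L^2$. Outside the proof of Lemma \ref{lem:pair}, we use (A4) only through the bounds
\begin{equation}\label{basic}
\norm{\,\abs w*\abs\ph^2}_\infty\lesssim1,\qquad
\iint\abs{w(x-y)}\abs{f(x)}^2\abs{\psi(y)}^2\,\dd x\,\dd y\lesssim\norm f_Y^2\norm\psi_X^2 .
\end{equation}
The first of these says that $\norm{\,\abs{W_{12}}^{1/2}p_i}\lesssim1$ for $i=1,2$.

\subsubsection{A splitting of the wave function}

Define $\Phi\in\mathcal H^{(N-2)}$, $\Theta$ and $D$ by
\[
p_1p_2\Psi=\ph\otimes\ph\otimes\Phi,\qquad\Theta:=(1-p_1p_2)\Psi,\qquad D:=\scalar\Theta{(1+h_1+h_2+\abs{W_{12}})\Theta}.
\]
Then $1-\norm\Phi^2=\norm\Theta^2\in[\alpha,2\alpha]$ and $\norm{q_3\Phi}^2\le\alpha$. We have $q_i\Psi=\Theta-p_i\Theta$ for $i=1,2$, and $q_1q_2\Psi=\Theta-(p_1+p_2)\Theta$. Hence
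\begin{equation}\label{Dbounds}
\norm{(1+h_i)^{1/2}q_i\Psi}+\norm{\,\abs{W_{12}}^{1/2}q_1q_2\Psi}\lesssim\sqrt D .
\end{equation}
For $M\in L^2(\R^{2d})$ we have $\scalar{M\otimes\Phi}\Theta=\scalar M{\rho_2}$. By Lemma \ref{lem:u},
\begin{align}
\abs{\scalar{M\otimes\Phi}\Theta}&\le\norm M\,R^{(2)},\label{L2kernel}\\
\abs{\scalar{M\otimes\Phi}{\Theta-q_1q_2\Psi}}&\le(\norm{p_1M}+\norm{p_2M})\,R^{(2)}.\label{reduce}
\end{align}

The following lemma is a version of the symmetrization used for the term (III) in \cite[Section 4]{KP}.

\begin{lemma}\label{lem:sym}
Let $n\ge2$, $M\in L^2(\R^d\times\R^m)$ and $\Lambda\in\mathcal H^{(n-1)}$, and put $\Xi:=M(x_1,z)\Lambda(x_2,\dots,x_n)$. If $\chi(x_1,\dots,x_n,z)$ is square integrable and symmetric in $x_1,\dots,x_n$, then
\[
\abs{\scalar\Xi{q_1\chi}}\le\Bigl(\frac1n\norm M^2\norm\Lambda^2+\norm M_{\rm op}^2\norm{q_2\Lambda}^2\Bigr)^{1/2}\norm\chi .
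\]
\end{lemma}

\begin{proof}
Replacing $M$ by $q_1M$ increases neither of its norms, so we may assume $M=q_1M$. Let $\Xi_j$ be $\Xi$ with $x_1$ and $x_j$ exchanged. Then $\scalar\Xi\chi=\scalar{\frac1n\sum_j\Xi_j}\chi$ and $\norm{\Xi_j}=\norm M\norm\Lambda$. For $i\ne j$,
\[
\scalar{\Xi_i}{\Xi_j}=\iint\Bigl|\int\overline{M(x,z)}\Lambda(x,x')\,\dd x\Bigr|^2\dd z\,\dd x'\le\norm M_{\rm op}^2\norm{q_2\Lambda}^2 .
\]
The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\subsubsection{The pair amplitude}

For $f\in X$ define
\[
\Gamma(f):=\scalar{f\otimes\ph\otimes\Phi}{W_{12}\Theta}.
\]
By \eqref{basic} the operators $p_iW_{12}p_2$, $i=1,2$, are bounded. So, exactly as in \eqref{reduce},
\begin{equation}\label{Gammared}
\Gamma(f)=\scalar{f\otimes\ph\otimes\Phi}{W_{12}q_1q_2\Psi}+O(\norm fR^{(2)}).
\end{equation}

\begin{lemma}\label{lem:pair}
For all $f\in X$,
\begin{equation}\label{pair}
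\abs{\Gamma(f)}\lesssim\norm f_Y\Bigl(R^{(2)}+\sqrt{(\alpha+\eps)D}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
By (A4), $\norm{\,\abs{W_{12}}^{1/2}(1+h_2)^{-1/2}}\le\sqrt K$. Therefore $M:=(1+h_2)^{-1/2}W_{12}(f\otimes\ph)$ satisfies $\norm M_{\rm op}\le\norm M\lesssim\norm f$. The main term of \eqref{Gammared} equals $\scalar{M\otimes\Phi}{q_1\chi}$ with $\chi:=(1+h_2)^{1/2}q_2\Psi$. The function $\chi$ is symmetric in $x_1,x_3,\dots,x_N$. Apply Lemma \ref{lem:sym} with $n=N-1$ and $z=x_2$, and use \eqref{Dbounds}.
\end{proof}

\subsubsection{An energy estimate}

The next lemma takes the place of \cite[Lemma 4.6]{KP}, in which the error term is $\beta_N+N^{-1/2}$.

\begin{lemma}\label{lem:energy}
We have $D\lesssim\mathcal E_N+R+\eps$.
\end{lemma}

\begin{proof}
Inserting $\Psi=\ph^{\otimes2}\otimes\Phi+\Theta$ in $2E^\Psi=\scalar\Psi{\mathfrak h\Psi}$ gives
\[
\scalar\Theta{\mathfrak h\Theta}=2E^\Psi-\norm\Phi^2\scalar{\ph^{\otimes2}}{\mathfrak h\ph^{\otimes2}}
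-2\re\scalar{((h_1+h_2)\ph^{\otimes2})\otimes\Phi}\Theta-2\tfrac{N-1}N\re\Gamma(\ph).
\]
The second term on the right is $-2E^\ph+O(\alpha+1/N)$. The third is $O(R^{(2)})$ by \eqref{L2kernel} and (A3). Using \eqref{coercive}, \eqref{pair} and \eqref{Rk}, we find
\[
D\lesssim\mathcal E_N+R+\eps+\sqrt{(R+\eps)D}.
\]
Since $D$ is finite, the last term can be absorbed.
\end{proof}

\subsubsection{An equation for $u$}

Let $A(t)$ be continuously differentiable in operator norm on $L^2(\R^{Nd})$. Suppose that $A(t)$ and $A(t)^*$ are bounded on $\mathcal Q_N$, uniformly in $t$ for each fixed $N$. Then $\scalar\Psi{A\Psi}$ is differentiable, with bounded derivative given by
\begin{equation}\label{ehrenfest}
\ii\partial_t\scalar\Psi{A\Psi}=\scalar\Psi{(\ii\dot A+[A,H_N])\Psi}.
\end{equation}
To see this, average $A$ over permutations and take difference quotients, using that $\Psi$ is continuous in the form domain of $H_N$ and $C^1$ in its dual.

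\begin{lemma}\label{lem:evol}
Let $f\in C([0,T];\mathcal D(h))\cap C^1([0,T];L^2)$. Then
\[
\ii\partial_t\scalar fu=\tfrac{N-1}N\bigl(\Gamma(f)-\scalar f\ph\overline{\Gamma(\ph)}\bigr)+\mathcal R,
\]
where
\begin{multline*}
\abs{\mathcal R}\lesssim\norm{(h-\ii\partial_t)f}\,R+\norm f\bigl(R^{(2)}+N^{-1}+\sqrt{\alpha D}\bigr)\\
+\min\Bigl\{\norm f_YD,\ \norm{\,\abs w*\abs f^2}_\infty^{1/2}\sqrt{\alpha D}\Bigr\}.
\end{multline*}
\end{lemma}

\begin{proof}
Put $A:=\ketbra\ph f$, so that $\scalar fu=\tr A(\gamma-p)$. By \eqref{basic}, $A_1$ and $A_1^*$ are bounded on $\mathcal Q_N$. From \eqref{ehrenfest} and \eqref{hartree} we get
\begin{equation}\label{udot}
\ii\partial_t\scalar fu=\tr B(\gamma-p)+\tfrac{N-1}N\scalar\Psi{[A_1,W_{12}]\Psi}-\scalar\ph{[A,W^\ph]\ph},
\end{equation}
where $B:=\ii\dot A+[A,h]=\ketbra\ph{(h-\ii\partial_t)f}+\ketbra{W^\ph\ph}f$. The first term is bounded by $\norm BR$.

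The expectation of the commutator is $\scalar{A_1^*\Psi}{W_{12}\Psi}-\overline{\scalar{A_1\Psi}{W_{12}\Psi}}$. Let $L=\ketbra ab$ be either $A^*$ or $A$. Then
\[
\scalar{L_1\Psi}{W_{12}\Psi}=\underbrace{\scalar\Psi{L_1^*W_{12}p_1p_2\Psi}}_{\rm(I)}
+\underbrace{\scalar{L_1p_1p_2\Psi}{W_{12}\Theta}}_{\rm(II)}
+\underbrace{\scalar{L_1\Theta}{W_{12}\Theta}}_{\rm(III)}.
\]

\step{Term {\rm(I)}.} We have $L_1^*W_{12}p_1p_2=\ketbra{b\otimes\psi}{\ph\otimes\ph}$ with $\psi=(w*(\bar a\ph))\ph$. By Cauchy--Schwarz, $\abs\psi^2\le(\abs w*\abs a^2)(\abs w*\abs\ph^2)\abs\ph^2$, so $\norm\psi\lesssim\norm a$ by \eqref{basic}. Hence
\[
{\rm(I)}=\scalar{L\ph}{W^\ph\ph}+O(\norm fR^{(2)}).
\]
The main terms cancel the last term of \eqref{udot}, up to $O(\norm f/N)$.

\step{Term {\rm(II)}.} This equals $\scalar\ph b\,\Gamma(a)$, which gives the two explicit terms of the lemma.

\step{Term {\rm(III)}.} We have $\abs{\rm(III)}\le\norm{\,\abs{W_{12}}^{1/2}L_1\Theta}\sqrt D$. For $L=A$ the first factor is $O(\norm f\sqrt\alpha)$. For $L=A^*$ we have $L_1\Theta=f\otimes\chi$, with $\norm\chi^2\le2\alpha$ and $\norm{(1+h_2)^{1/2}\chi}^2\le D$. The first factor is therefore $O(\norm f_Y\sqrt D)$ by \eqref{basic}. It is also at most $\norm{\,\abs w*\abs f^2}_\infty^{1/2}\sqrt{2\alpha}$.
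\end{proof}

\step{Conclusion of the proof.} Fix $t\le T$ and a unit vector $f_0\in\mathcal D(h)$. Apply Lemma \ref{lem:evol} to $f(s):=\ee^{\ii(t-s)h}f_0$, which satisfies $(h-\ii\partial_s)f=0$. By \eqref{Rk}, \eqref{pair} and Lemma \ref{lem:energy},
\begin{equation}\label{duhamel}
\abs{\scalar{f_0}{u(t)}}\le R(0)+C\int_0^t\norm{\ee^{\ii(t-s)h}f_0}_Y\bigl(R(s)+\mathcal E_N+\eps\bigr)\,\dd s .
\end{equation}
Since $Y=L^2$, the norm in the integrand equals one. By Lemma \ref{lem:u}, the supremum of the left-hand side over $f_0$ is at least $R(t)/3$. Gr\"onwall's lemma proves the theorem. \qed

\section{Convergence for integrable singularities}\label{sec:int}

\subsection{Outline and main result}

We now drop (A4). This has two consequences. First, the second bound of \eqref{basic} may fail for $Y=L^2$. We take $Y=L^2\cap L^r$ instead and use the time integral in \eqref{duhamel}. Second, the kinetic energy alone no longer controls the pair amplitude. We split the potential into a part controlled by the kinetic energy and a part controlled by the interaction energy. The splitting is given by a scattering equation.

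Set $(p_*,r):=(1,4)$ if $d\le4$, and $(p_*,r):=(\frac d4,\frac{2d}{d-2})$ if $d\ge5$. In place of (A4) we assume the following.
\begin{itemize}
\item[(B1)] We have $w=v+w^\infty$, with real and even functions $v\in L^1\cap L^{p_*}$ and $w^\infty\in L^\infty$.
\item[(B2)] For all $\psi\in X$ we have $\norm\psi_{H^1}\lesssim\norm\psi_X$ and $\int_0^1\norm{\ee^{\ii sh}\psi}_r^2\,\dd s\lesssim\norm\psi^2$.
\item[(B3)] We have $\ph\in C([0,T];L^\infty)$, and $\norm{\overline{\ph(t)}\psi}_{H^1}\lesssim\norm\psi_X$ for all $\psi\in X$ and $t\le T$.
\end{itemize}
The operator $H_N$ and the number $\mathcal E_N$ are defined as before. The rate is
\begin{equation}\label{epsdef}
\eps_N:=\frac1N+\sigma_N,\qquad
\sigma_N:=\sup_g\Bigl\{2\int vg-2N\norm g_{H^1}^2-\int\abs vg^2\Bigr\},
\end{equation}
where $\norm g_{H^1}^2=\norm g^2+\norm{\nabla g}^2$, and $g$ ranges over real functions in $H^1$ with $\int\abs vg^2<\infty$.

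\begin{theorem}\label{thm:int}
Assume {\rm(A1)--(A3)} and {\rm(B1)--(B3)}, and let $\Psi_N(0)\in\mathcal Q_N\cap\mathcal H^{(N)}$ be a unit vector. Then, for $1\le k\le N$ and $0\le t\le T$,
\[
R_N^{(k)}(t)\le Ck\bigl(R_N^{(1)}(0)+\mathcal E_N+\eps_N\bigr),
\]
with $C$ independent of $N$, $k$ and $\Psi_N(0)$. In particular, $R_N^{(k)}(t)\lesssim k\,\eps_N$ if $\Psi_N(0)=\ph_0^{\otimes N}$.
\end{theorem}

\begin{remark}
For $h=-\Delta$, Assumption (B2) holds in every dimension. Indeed, the Strichartz estimates \cite{KT} bound $\ee^{\ii s\Delta}\psi$ in $L^{8/d}_sL^4_x$ if $d\le4$, and in $L^2_sL_x^{2d/(d-2)}$ if $d\ge3$. By Duhamel's formula, (B2) persists when a bounded potential is added to $h$. If $d\le3$ and $\mathcal D(h)\subset H^2$, then (B3) follows from (A3) and Sobolev's inequality. In particular, all assumptions hold in the setting of Section \ref{sec:ex}: $d=3$, $h=-\Delta$, $\ph_0\in H^2$, and any real even $w\in L^1+L^\infty$ satisfying \eqref{neg}.
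\end{remark}

\begin{remark}
For $d\le6$, Assumption (B1) covers all the spaces $L^p+L^\infty$, $p\ge1$, considered in \cite[Theorem 4.1]{KP}. However, that theorem does not require the dispersive bound in (B2), the multiplier bound in (B3), or the control of $\abs{W_{12}}$ in (A2). When (A4) fails and one of the assumptions of Theorem \ref{thm:int} fails as well, we do not improve on \cite{KP}.
\end{remark}

\subsection{Examples: the size of $\eps_N$}\label{sec:size}

For every measurable $S\subset\R^d$, completing two squares in \eqref{epsdef} gives
\begin{equation}\label{split}
0\le\sigma_N\le\norm{v\ind_S}_1+\frac1{2N}\norm{v\ind_{S^c}}_{H^{-1}}^2 .
\end{equation}

\subsubsection{General potentials}
Taking $S=\{\abs v>a\}$ with large $a$ shows that $\eps_N\to0$ for every $v\in L^1$. Moreover,
\begin{equation}\label{Hminus}
\eps_N\lesssim1/N\qquad\Longleftrightarrow\qquad v\in H^{-1}.
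\end{equation}
For one direction take $S=\emptyset$. For the other, test \eqref{epsdef} with $g=\psi/N$, $\psi\in C_c^\infty$, which gives $\liminf_NN\sigma_N\ge\frac12\norm v_{H^{-1}}^2$.

Let $d\ge3$, so that $L^{p_0}\subset H^{-1}$. If $v\in L^p$ with $p\ge p_0$, the rate is therefore $1/N$. This includes the endpoint $p=p_0$, where the exponent in \eqref{KPrate} vanishes. If $v\in L^p$ with $1<p<p_0$, the choice $S=\{\abs v>a\}$ gives $\sigma_N\lesssim a^{1-p}+N^{-1}a^{2-2p/p_0}$. With $a=N^{d/(d-2p)}$ we get
\[
\eps_N\lesssim N^{-d(p-1)/(d-2p)} .
\]

\subsubsection{Power laws}
Let $d=3$ and $v(x)=\lambda\abs x^{-\zeta}\ind_{\{\abs x\le1\}}$ with $\lambda>0$. For $\zeta<5/2$ we have $v\in L^{6/5}$, so $\eps_N\asymp1/N$. For $5/2\le\zeta<3$ put
\[
\ell:=N^{-1/(\zeta-2)},\qquad I:=\int_\ell^1\tau^{4-2\zeta}\,\dd\tau .
\]
Take $S=\{\abs x<\ell\}$ in \eqref{split}. Then $\norm{v\ind_S}_1\lesssim\ell^{3-\zeta}=\ell^{5-2\zeta}/N\lesssim I/N$. By Newton's theorem,
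\[
\norm{v\ind_{S^c}}_{H^{-1}}^2\le\iint_{S^c\times S^c}\frac{v(x)v(y)}{4\pi\max(\abs x,\abs y)}\,\dd x\,\dd y\lesssim I .
\]
Conversely, take $g=\theta N^{-1}(\max(\abs x,\ell)^{2-\zeta}-1)_+$ with $0<\theta\le1$. Then $0\le g\le1$, so $\int vg^2\le\int vg$. For large $N$ we have $\int vg\gtrsim\theta I/N$ and $N\norm g_{H^1}^2\lesssim\theta^2I/N$. A small fixed $\theta$ gives $\sigma_N\gtrsim I/N$. Thus $\eps_N\asymp I/N$, and in all cases $\eps_N$ is comparable to the right-hand side of \eqref{headline}.

\subsection{Proof of Theorem \ref{thm:int}}

We follow Section \ref{sec:proof} with $\eps=\eps_N$ and $\norm f_Y:=\norm f+\norm f_r$. By Sobolev's inequality, $\norm f_Y\lesssim\norm f_{H^1}\lesssim\norm f_X$. Since $1/p_*+4/r=2$, Young's inequality gives
\begin{equation}\label{young}
\iint\abs{v(x-y)}\abs{f(x)}^2\abs{\psi(y)}^2\,\dd x\,\dd y\le\norm v_{p_*}\norm f_r^2\norm\psi_r^2 .
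\end{equation}
Together with $\ph\in L^\infty$, this proves \eqref{basic}. It remains to prove \eqref{pair}.

\subsubsection{A scattering equation}

The functions admissible in \eqref{epsdef} form a real Hilbert space with squared norm $2N\norm g_{H^1}^2+\int\abs vg^2$, on which $g\mapsto\int vg$ is continuous. By the Riesz representation theorem there is a unique maximizer $g$. It is even, and
\begin{equation}\label{EL}
2N\scalar g\psi_{H^1}+\int\abs vg\psi=\int v\psi\qquad\text{for all }\psi\in H^1\text{ with }\int\abs v\abs\psi^2<\infty .
\end{equation}
In particular,
\begin{equation}\label{sigma}
\sigma_N=\int vg=2N\norm g_{H^1}^2+\int\abs vg^2 .
\end{equation}
The functional in \eqref{epsdef} equals $\norm v_1-2N\norm g_{H^1}^2-\int\abs v(g-\sgn v)^2$. It does not decrease when $g$ is truncated to $[-1,1]$, so $\abs g\le1$ by uniqueness. Hence
\begin{equation}\label{vsplit}
v=\abs vg+\tilde v,\qquad\tilde v:=2N(1-\Delta)g,\qquad\abs{\tilde v}\le2\abs v .
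\end{equation}

\subsubsection{The pair amplitude}

\begin{lemma}\label{lem:pair2}
Under the assumptions of Theorem \ref{thm:int}, the estimate \eqref{pair} holds with $\eps=\eps_N$.
\end{lemma}

\begin{proof}
We insert $w=w^\infty+\abs vg+\tilde v$ in the main term of \eqref{Gammared}.

\step{The part $w^\infty$.} Since $q_1q_2\Psi=q_1q_2\Theta$, it contributes $O(\norm fR^{(2)})$ by \eqref{L2kernel}.

\step{The part $\abs vg$.} By Cauchy--Schwarz, \eqref{sigma}, \eqref{Dbounds} and $\abs v\le\abs w+\norm{w^\infty}_\infty$, its contribution is at most
\[
\norm{(\abs v^{1/2}g)_{12}(f\otimes\ph)}\;\norm{\,\abs{v_{12}}^{1/2}q_1q_2\Psi}\lesssim\norm f\norm\ph_\infty\sqrt{\sigma_ND}.
\]

\step{The part $\tilde v$.} Put
\[
\xi:=2N(1-\Delta)^{1/2}g,\qquad M(x_1,x_2):=f(x_1)\xi(x_1-x_2),\qquad\chi:=(1-\Delta_2)^{1/2}\,\overline{\ph(x_2)}\,q_2\Psi .
\]
For almost every value of the other variables, $\overline{\ph(x_2)}q_1q_2\Psi$, viewed as a function of $x_1-x_2$, is an admissible test function in \eqref{EL}. This follows from (B3) and \eqref{Dbounds}. The contribution of $\tilde v$ therefore equals $\scalar{M\otimes\Phi}{q_1\chi}$. The function $\chi$ is symmetric in $x_1,x_3,\dots,x_N$, and $\norm\chi\lesssim\sqrt D$. By \eqref{sigma},
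\[
\norm M^2=4N^2\norm g_{H^1}^2\norm f^2\le2N\sigma_N\norm f^2 .
\]
This may diverge with $N$, but the operator norm of $M$ stays bounded. Indeed, let $\psi\in L^2$ and $\psi':=(1-\Delta)^{-1/2}\psi$. Then $\xi*\psi=\tilde v*\psi'$. By Cauchy--Schwarz, \eqref{vsplit} and \eqref{young},
\[
\norm{f\,(\xi*\psi)}^2\le\norm{\tilde v}_1\int\abs f^2\,(\abs{\tilde v}*\abs{\psi'}^2)\lesssim\norm f_r^2\norm{\psi'}_r^2\lesssim\norm f_r^2\norm\psi^2 .
\]
So $\norm M_{\rm op}\lesssim\norm f_Y$, and Lemma \ref{lem:sym} bounds this part by $C\norm f_Y\sqrt{(\sigma_N+\alpha)D}$.
\end{proof}

\step{Conclusion of the proof.} Lemmas \ref{lem:energy} and \ref{lem:evol} and the estimate \eqref{duhamel} now hold with $\eps=\eps_N$. By (B2) and unitarity, $\int_0^T\norm{\ee^{\ii sh}f_0}_Y^2\,\dd s\lesssim\norm{f_0}^2$. Applying Cauchy--Schwarz in \eqref{duhamel} and taking the supremum over $f_0$, we get
\[
R(t)^2\lesssim\bigl(R(0)+\mathcal E_N+\eps_N\bigr)^2+\int_0^tR(s)^2\,\dd s .
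\]
Gr\"onwall's lemma and Lemma \ref{lem:k} complete the proof. \qed

\section{Sharpness of the rate}\label{sec:low}

\subsection{Outline and main result}

We show that $\eps_N$ is the exact order of the error, for each individual potential and each initial condensate. The proof is by contradiction. If $R$ were much smaller than $\eps_N$, the three-body terms in the equation for $\gamma^{(2)}$ would be negligible. When $N\eps_N$ is bounded, this forces the source of pair excitations to vanish. When $N\eps_N\to\infty$, we test the equation with the scattering solution $g$. We find that the pair amplitude acts as an extra nonlinearity $-\eps_N\abs\ph^2\ph$, which must move $u$ by an amount of order $\eps_N$.

We make the following assumptions.
\begin{itemize}
\item[(C1)] We have $d=3$, $h=-\Delta$, and $\Psi_N(0)=\ph_0^{\otimes N}$ with a unit vector $\ph_0\in H^2$.
\item[(C2)] The potential $w\in L^1_{\rm loc}$ is real, even and not almost everywhere constant. It is bounded outside every neighbourhood of the origin and satisfies \eqref{neg}.
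\end{itemize}
We define $\eps_N$ by \eqref{epsdef} with $v:=w\ind_{\{\abs x\le1\}}$.

\begin{theorem}\label{thm:low}
Assume {\rm(C1)} and {\rm(C2)}. For every $T>0$ there are constants $c,C>0$ such that, for all sufficiently large $N$,
\[
c\,\eps_N\le\sup_{0\le t\le T}R_N^{(1)}(t)\le C\,\eps_N .
\]
\end{theorem}

Together with Section \ref{sec:size}, this gives the following.

\begin{corollary}
Under {\rm(C1)} and {\rm(C2)}, the bound $\sup_{t\le T}R_N^{(1)}(t)\lesssim1/N$ holds if and only if $w\ind_{\{\abs x\le1\}}\in H^{-1}$. For $w(x)=\lambda\abs x^{-\zeta}$ with $\lambda>0$, the relation \eqref{headline} holds.
\end{corollary}

\subsection{Proof of Theorem \ref{thm:low}}

The upper bound is Theorem \ref{thm:int}. Suppose that the lower bound fails, and write $\eps=\eps_N$. Along a subsequence, to which we restrict from now on, $\sup_{t\le T}R=o(\eps)$. The first inequality of \eqref{Rk} and Lemma \ref{lem:energy} then give
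\begin{equation}\label{small}
\alpha+R+R^{(2)}+R^{(3)}=o(\eps),\qquad D\lesssim\eps .
\end{equation}
Here and below, all error terms are uniform in $t\in[0,T]$. Recall that $\eps\to0$ and that $\ph\in C([0,T];H^2)$.

\subsubsection{The two-particle equation}

For $G\in\mathcal Q_2$ define
\[
\mathcal I(G):=\frac{\norm\Phi^2}N\scalar G{W_{12}\ph^{\otimes2}}+\scalar{G\otimes\Phi}{(h_1+h_2+\tfrac1NW_{12})\Theta}.
\]
If $a$ and $b$ are bounded in $H^2$, then for $G=a\otimes b$ the second term is $O(R^{(2)}+\sqrt D/N)$, by \eqref{L2kernel} and Cauchy--Schwarz. Hence
\begin{equation}\label{Iproduct}
\mathcal I(a\otimes b)=\tfrac1N\scalar{a\otimes b}{W_{12}\ph^{\otimes2}}+o(\eps).
\end{equation}
We also use the norm $\norm G_*:=\norm G+\operatorname{ess\,sup}_x(\norm{G(x,\cdot)}+\norm{G(\cdot,x)})$.

\begin{lemma}\label{lem:two}
Assume \eqref{small}. For each $N$ let $G\in C^1([0,T];L^2(\R^6))$ be bounded in $\mathcal Q_2$ and satisfy $G=q_1q_2G$. Suppose that $\norm G_*+\norm{\dot G}\lesssim1$ uniformly in $N$ and $t$. Then
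\[
\int_0^t\mathcal I(G)\,\dd s=o(\eps).
\]
\end{lemma}

\begin{proof}
Let $A:=\ketbra{\ph^{\otimes2}}G$ act on particles $1$ and $2$. Since $w\in L^1+L^\infty$ and $\norm G_*\lesssim1$,
\begin{equation}\label{WA}
\norm{\,\abs{W_{i3}}^{1/2}A}+\norm{\,\abs{W_{i3}}^{1/2}A^*}\lesssim1,\qquad i=1,2.
\end{equation}
In particular $A$ and $A^*$ are bounded on $\mathcal Q_N$. We have $A^*\Psi=G\otimes\Phi$ and $\scalar G{(h_1+h_2)\ph^{\otimes2}}=0$. Thus \eqref{ehrenfest} reads
\begin{equation}\label{twobody}
\ii\partial_t\scalar\Psi{A\Psi}=\mathcal I(G)+\scalar\Psi{B\Psi}-\tfrac1N\scalar\Psi{W_{12}A\Psi}+\tfrac{N-2}N\sum_{i=1,2}\scalar\Psi{[A,W_{i3}]\Psi},
\end{equation}
with $B:=\ii\dot A-(h_1+h_2)A$. The operators $A$ and $B$ are uniformly bounded. Their expectations in $\ph^{\otimes2}$ vanish, because $A\ph^{\otimes2}=0$ and $\scalar{\dot G}{\ph^{\otimes2}}=-\scalar G{\partial_t\ph^{\otimes2}}=0$. So their expectations in $\Psi$ are $O(R^{(2)})=o(\eps)$. Since $A\Psi=A\Theta$, the third term on the right of \eqref{twobody} is $O(\sqrt\alpha/N)=o(\eps)$.

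It remains to show that $\scalar{L\Psi}{W_{13}\Psi}=o(\eps)$ for $L\in\{A,A^*\}$; the case $i=2$ is identical. Put $\Pi:=p_1p_2p_3$ and
\[
\Theta':=(1-\Pi)\Psi=(1-p_1p_3)\Psi+p_1p_3q_2\Psi .
\]
Then $\norm{\Theta'}^2\le3\alpha$ and $\norm{\,\abs{W_{13}}^{1/2}\Theta'}\lesssim\sqrt D$. Write
\[
\scalar{L\Psi}{W_{13}\Psi}=\underbrace{\scalar\Psi{L^*W_{13}\Pi\Psi}}_{\rm(I)}
+\underbrace{\scalar{L\Pi\Psi}{W_{13}\Theta'}}_{\rm(II)}
+\underbrace{\scalar{L\Theta'}{W_{13}\Theta'}}_{\rm(III)}.
\]

\step{Term {\rm(I)}.} The operator $L^*W_{13}\Pi$ is uniformly bounded, by \eqref{WA}. Its expectation in $\ph^{\otimes3}$ is zero, since $L\ph^{\otimes2}$ lies in the range of $q_2$ and $q_2$ commutes with $W_{13}$. So ${\rm(I)}=O(R^{(3)})=o(\eps)$.

\step{Term {\rm(II)}.} This vanishes for $L=A$, so let $L=A^*$. For large $\mu$ split $w=w'+w''$ with $w':=w\ind_{\{\abs w>\mu\}}$. The operators $\Pi AW_{13}p_1p_3q_2$ and $\Pi Aw''_{13}(1-p_1p_3)$ have norms $O(1)$ and $O(\mu)$, and both annihilate $\ph^{\otimes3}$. They contribute $O(\mu R^{(3)})$. Writing $\Pi\Psi=\ph^{\otimes3}\otimes\Phi'$, what is left of (II) is $\scalar{M\otimes\Phi'}{q_2\chi}$, where
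\[
M:=\abs{w'_{13}}^{1/2}(G\otimes\ph),\qquad\chi:=\sgn(w'_{13})\abs{w'_{13}}^{1/2}(1-p_1p_3)\Psi .
\]
We have $\norm M^2\lesssim\norm{w'}_1$ and $\norm\chi^2\le D$, and $\chi$ is symmetric in $x_2,x_4,\dots,x_N$. Lemma \ref{lem:sym}, with $n=N-2$ and $z=(x_1,x_3)$, gives
\[
\abs{\rm(II)}\lesssim\mu R^{(3)}+\norm{w'}_1^{1/2}\sqrt{(\alpha+1/N)D}\lesssim\mu R^{(3)}+\norm{w'}_1^{1/2}\eps .
\]
Letting first $N\to\infty$ and then $\mu\to\infty$ shows that ${\rm(II)}=o(\eps)$.

\step{Term {\rm(III)}.} By \eqref{WA}, this is $O(\sqrt{\alpha D})=o(\eps)$.

\vspace{1ex}
Integrating \eqref{twobody} in time proves the lemma.
\end{proof}

After passing to a further subsequence, either $N\eps$ is bounded or $N\eps\to\infty$. We derive a contradiction in each case.

\subsubsection{The case of bounded $N\eps$}

Take $G=qa\otimes qb$ with fixed $a,b\in C_c^\infty$. By Lemma \ref{lem:two} and \eqref{Iproduct}, the $N$-independent quantity $\int_0^t\scalar G{W_{12}\ph^{\otimes2}}\,\dd s$ is $o(N\eps)=o(1)$, and hence zero. The integrand is continuous, so it vanishes at all times. Expanding $q=1-p$ and varying $a$ and $b$, we find for every $t\in[0,T]$ that
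\[
w(x-y)=U(x)+U(y)\qquad\text{for almost all }(x,y)\in\Omega_t\times\Omega_t .
\]
Here $\Omega_t:=\{x:\ph(t,x)\ne0\}$ is open, and $U:=W^\ph-\frac12\scalar\ph{W^\ph\ph}$ is continuous.

For almost every $z$ we thus have $w(z)=U(x)+U(x-z)$ for all $x\in\Omega_t\cap(\Omega_t+z)$. Letting $z\to0$ along such values shows that $U$ is constant on $\Omega_t$. Hence $w$ equals a constant $c_0$ almost everywhere on $\Omega_t-\Omega_t$. This set is a neighbourhood of the origin, so $c_0$ does not depend on $t$. It follows that $W^\ph\ph=c_0\ph$, that is, $\ph(t)=\ee^{-\ii c_0t}\ee^{\ii t\Delta}\ph_0$.

Since $w$ is not constant, the essential support of $w-c_0$ contains a point $z$. This point lies in none of the open sets $\Omega_t-\Omega_t$, so $\ph(t,x)\ph(t,x+z)=0$ for all $t$ and $x$. By continuity, $\ph$ vanishes on $J\times O$ for some interval $J$ and some ball $O$. For $\psi\in L^2(O)$, the function $\tau\mapsto\scalar\psi{\ee^{\ii\tau\Delta}\ph_0}$ is holomorphic in the lower half-plane, continuous up to the real axis, and zero on $J$. It therefore vanishes identically. Taking $\tau=-\ii$, we see that the real-analytic function $\ee^\Delta\ph_0$ vanishes on $O$. Hence $\ph_0=0$, a contradiction.

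\subsubsection{The case $N\eps\to\infty$}

Now $1/N=o(\eps)$. Fix $f_0\in H^2$ and put $f:=qf_0\in C([0,T];H^2)\cap C^1([0,T];L^2)$. We have $\scalar f\ph=0$, and $\abs w*\abs f^2$ is bounded. Lemma \ref{lem:evol}, with the second entry of the minimum, and \eqref{small} give
\begin{equation}\label{Gammasmall}
\int_0^t\Gamma(f)\,\dd s=o(\eps).
\end{equation}
We shall compute this integral a second time, using Lemma \ref{lem:two}.

\step{The test function.} Let $g$ be the maximizer in \eqref{epsdef}, and put $\omega:=Ng=\frac12(1-\Delta)^{-1}\tilde v$. The kernel $\ee^{-\abs x}/(4\pi\abs x)$ of $(1-\Delta)^{-1}$ lies in $L^2\cap W^{1,1}$. So \eqref{vsplit} gives
\begin{equation}\label{omega}
\norm\omega_1+\norm{\nabla\omega}_1+\norm\omega_2\lesssim1 .
\end{equation}
Set $F:=f\otimes\ph$, $G^0:=\omega_{12}F$ and
\[
G:=q_1q_2G^0=G^0-\bigl((\omega*\abs\ph^2)f\bigr)\otimes\ph-\ph\otimes q\bigl((\omega*(\bar\ph f))\ph\bigr).
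\]
The one-particle factors on the right are bounded in $H^2$, which is an algebra. For fixed $N$ the function $G$ is bounded in $\mathcal Q_2$, because $\omega\in H^1\cap L^\infty$. By \eqref{omega} and the boundedness of $f$ and $\ph$, it also satisfies the other hypotheses of Lemma \ref{lem:two}. That lemma and \eqref{Iproduct} yield
\begin{equation}\label{I0}
\int_0^t\mathcal I(G^0)\,\dd s=o(\eps).
\end{equation}

\step{The first term of $\mathcal I(G^0)$.} We have
\[
\tfrac1N\scalar{G^0}{W_{12}\ph^{\otimes2}}=\int g(z)w(z)m(z)\,\dd z,\qquad m(z):=\int\overline{f(x)}\ph(x)\abs{\ph(x-z)}^2\,\dd x .
\]
The function $m$ is bounded and Lipschitz, uniformly in $t$. For each $\delta>0$, (C2) and \eqref{omega} give $\int_{\abs z>\delta}\abs{gw}\le C_\delta/N=o(\eps)$. By \eqref{sigma}, $\int gv=\eps+o(\eps)$. Testing \eqref{EL} with $\abs g$ gives $\int v\abs g\le\sigma_N$. Hence, by \eqref{neg} and \eqref{sigma},
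\[
\int\abs{gv}\le\sigma_N+2\int v_-\abs g\le\sigma_N+2\norm v_1^{1/2}\Bigl(\int v_-g^2\Bigr)^{1/2}\le\sigma_N+C\norm g_{H^1}\lesssim\eps .
\]
These three facts show that $gw/\eps$ is an approximate identity. The first term of $\mathcal I(G^0)$ is therefore
\[
\eps\,m(0)+o(\eps)=\eps\scalar f{\abs\ph^2\ph}+o(\eps).
\]

\step{The second term of $\mathcal I(G^0)$.} By \eqref{vsplit}, $-2\Delta\omega=v-\abs vg-2\omega$. Hence
\begin{equation}\label{HG}
(h_1+h_2+\tfrac1NW_{12})G^0=W_{12}F+M_0-2(v_-g)_{12}F-2M_1-2M_2,
\end{equation}
where
\[
M_0:=\omega_{12}(h_1+h_2)F-\bigl(2\omega+w^\infty(1-g)\bigr)_{12}F,\qquad M_i:=(\nabla_i\,\omega_{12})\cdot\nabla_iF\quad(i=1,2).
\]
The identity \eqref{HG} holds in the sense of distributions, and each term is a continuous functional on $\mathcal Q_2$. Since $\abs{W_{12}}$ is locally integrable, $C_c^\infty$ is dense in $\mathcal Q_2$ \cite{Simon}. So we may tensor \eqref{HG} with $\Phi$ and pair it with $\Theta$.

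The term $W_{12}F$ gives $\Gamma(f)$. By \eqref{omega} we have $\norm{M_0}\lesssim1$, so $M_0$ contributes $O(R^{(2)})=o(\eps)$. The term with $v_-$ contributes at most
\[
C\Bigl(\int v_-g^2\Bigr)^{1/2}\sqrt D\lesssim\norm g_{H^1}\sqrt\eps\le\frac\eps{\sqrt N}=o(\eps).
\]
Next consider $M_1$. Young's inequality gives $\norm{p_1M_1}+\norm{p_2M_1}\lesssim\norm{\nabla\omega}_1\lesssim1$. Moreover $M_1=\nabla_1\cdot(\omega_{12}\nabla_1F)-\omega_{12}\Delta_1F$, so that $\tilde M:=(1-\Delta_1)^{-1/2}M_1$ satisfies $\norm{\tilde M}\lesssim\norm\omega_2\lesssim1$. By \eqref{reduce}, Lemma \ref{lem:sym} with $z=x_1$, and \eqref{Dbounds},
\begin{align*}
\abs{\scalar{M_1\otimes\Phi}\Theta}&\lesssim R^{(2)}+\abs{\scalar{\tilde M\otimes\Phi}{q_2(1-\Delta_1)^{1/2}q_1\Psi}}\\
&\lesssim R^{(2)}+\sqrt{(\alpha+1/N)D}=o(\eps).
\end{align*}
The same argument, with the two particles exchanged, applies to $M_2$.

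\step{Conclusion of the proof.} We have shown that
\[
\mathcal I(G^0)=\eps\scalar f{\abs\ph^2\ph}+\Gamma(f)+o(\eps).
\]
By \eqref{Gammasmall} and \eqref{I0}, $\int_0^t\scalar f{\abs\ph^2\ph}\,\dd s=0$ for all $t\le T$. Differentiating at $t=0$ and varying $f_0$, we find that $\abs{\ph_0}^2\ph_0$ is a multiple of $\ph_0$. So the continuous function $\abs{\ph_0}$ takes at most two values on $\R^3$, and is therefore constant. This contradicts $\norm{\ph_0}=1$. \qed

\end{document}
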